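\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{lemma}[equation]{Lemma}

\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\V{\mathcal V}
\newcommand\e{\varepsilon}
\newcommand\state[1]{\langle #1\rangle}

\begin{document}

\title{Tropical curves in sandpiles, without solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a sandpile on the square lattice, a vertex holding four or more grains passes one grain to each neighbor. Put three grains at every vertex of a fine lattice in a convex domain, add one grain near each of finitely many points, and relax. Kalinin and Shkolnikov proved that the set where the result differs from three converges to a tropical curve. Their proof rests on a theory of sandpile solitons and on a dynamics of tropical series.

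We give a short self-contained proof, valid for all admissible domains, that needs neither. An integer-valued superharmonic function that starts to decrease must keep decreasing by at least one per step. We show that this alone forces the lower limit of the rescaled toppling functions to be a tropical series.
\end{abstract}
\maketitle

\section{Introduction}

{\bf History.} The sandpile model goes back to \cite{BTW,Dhar}. Caracciolo, Paoletti and Sportiello \cite{CPS} found in experiments that a few grains added to the maximal stable state leave behind a thin balanced graph. Kalinin and Shkolnikov identified the scaling limit of this graph: it is the corner locus of the least tropical series that has corners at the perturbation points. The theorem was announced in \cite{announce} and proved in \cite{KS}.

The proof bounds the toppling function from both sides. The upper bound comes quickly from the least action principle \cite{FLP}. The difficulty lies in the lower bound, which \cite{KS} obtains by constructing a partial relaxation. The domain is replaced by a unimodular polygon, an auxiliary state is assembled from solitons and triads \cite{solitons}, and waves are sent so as to follow the tropical dynamics of \cite{series}. We know of no other proof; the recent paper \cite{KLSS}, for example, imports this construction.

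The closest work on the analytic side is by Petrosyan \cite{Pet}. He treats a Dirichlet problem without sources, and shows that in the plane its least $h\ZZ$-valued supersolutions converge to a concave function with integer slopes. He builds explicit minorants on rectangles by a ``sawtooth induction'', applies them alternately in the two coordinate directions, and then passes from separate to joint concavity.

{\bf Results.} We prove the theorem of \cite{KS} in full, including unbounded domains, the convergence of toppling functions, and the multiplicities of the edges. We keep the upper bound of \cite{KS}. For the lower bound we show that the lower limit of \emph{any} family of $h\ZZ$-valued superharmonic functions, if finite, is concave with integer slopes and has corners where the Laplacians are non-zero (Proposition~\ref{prop_lower}). The lower bound then follows from the definition of the least tropical series. The argument is Section~\ref{sec_lower}. It constructs no lattice patterns or minorants, does not approximate the domain, and needs no estimates for harmonic functions.

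Our one tool, Lemma~\ref{lem_rigid}, is proved by the descending path argument of \cite[Lemma~6.2]{KS}. There it serves to locate the deviation set once the lower bound is known. Our point is that, applied after subtracting an affine function of integer slope, it yields the lower bound itself. We also borrow two standard devices from viscosity solutions: relaxed lower limits \cite{BP,BS}, and testing concavity by touching with smooth functions (compare \cite{ALL}). Viscosity methods were brought to sandpiles, in a different scaling, by Pegden and Smart \cite{PS}.

Two classical facts are used without proof. A finite concave function on an open convex set is continuous, and is differentiable on a dense subset \cite[Theorems~10.1 and~25.5]{Rock}. A ray of irrational slope is dense in $\RR^2/\ZZ^2$ (Kronecker).

\section{Main result}

The setting is that of \cite{KS}. We write $|x|=|x_1|+|x_2|$, and $B_r(x)$ is the closed ball in this norm. The Euclidean norm is $\|x\|$.

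\subsection{Domains and graphs}
Throughout, $\Omega\subset\RR^2$ is {\it admissible}: it is closed and convex, its interior $\Omega^\circ$ is non-empty, and it contains no line of irrational slope. It may be unbounded.

For $h>0$, two vertices $z,z'\in h\ZZ^2$ are neighbors, $z\sim z'$, if $|z-z'|=h$. Put $\Omega_h=\Omega^\circ\cap h\ZZ^2$. A vertex of $\Omega_h$ with a neighbor outside $\Omega^\circ$ is a {\it sink}. A given compact subset of $\Omega^\circ$ contains no sinks when $h$ is small. The discrete Laplacian is
$$\Delta w(z)=\sum_{z'\sim z}\big(w(z')-w(z)\big),$$
and $w$ is {\it superharmonic} at $z$ if $\Delta w(z)\le0$, {\it harmonic} if $\Delta w(z)=0$. A statement about a lattice function on a subset of the plane refers to the vertices in that subset.

\subsection{Sandpiles}
A {\it state} is a function $\phi\colon\Omega_h\to\ZZ_{\ge0}$, the number of grains. A non-sink vertex with at least four grains is {\it unstable}, and it may {\it topple} by giving one grain to each neighbor. A {\it relaxation} is a finite or infinite sequence of topplings in which every vertex that is unstable at some moment topples later. If $\phi$ has finitely many unstable vertices, toppling them in successive rounds gives a relaxation.

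Suppose that each vertex $z$ topples a finite number $H(z)$ of times. Then $H$ is called the {\it toppling function}, and the final state $\phi^\circ$ satisfies
\begin{equation}\label{eq_final}
\phi^\circ=\phi+\Delta H\le3\quad\text{at all non-sinks.}
\end{equation}
The constant state $3$ is denoted by $\state3$, and the {\it deviation set} of a state is $D(\phi)=\{z\in\Omega_h:\phi(z)\ne3\}$.

\subsection{Tropical series}
A {\it monomial} is a function $\ell(x)=a+v\cdot x$ with $a\in\RR$ and {\it slope} $v\in\ZZ^2$.

\begin{definition}
An {\it $\Omega$-tropical series} is a function $f\colon\Omega\to\RR_{\ge0}$ that vanishes on $\partial\Omega$ and is the infimum of a family of monomials. Its {\it tropical curve} $C(f)$ is the set of points of $\Omega^\circ$ at which $f$ is not smooth.
\end{definition}

Continuity, which is required in \cite{KS}, is automatic. In $\Omega^\circ$ it follows from concavity. At $\partial\Omega$ it holds because $f$ is upper semicontinuous, non-negative, and zero there. Replacing the monomials of a given slope by their infimum, we may assume that each slope occurs at most once in the family.

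The next two lemmas are due to Kalinin and Shkolnikov \cite{series}; we include proofs.

\begin{lemma}\label{lem_finite}
Near each $x\in\Omega^\circ$, an $\Omega$-tropical series $f$ is the minimum of finitely many monomials of its family.
\end{lemma}
\begin{proof}
Let $B_{2r}(x)\subset\Omega$. A monomial of slope $v$ that is non-negative on $B_{2r}(x)$ is at least $r\max(|v_1|,|v_2|)$ on $B_r(x)$. Since $f$ is bounded on $B_r(x)$, only finitely many slopes contribute there.
\end{proof}

Say that a monomial $\ell$ {\it supports} $f$ at $x$ if $\ell\ge f$ on $\Omega$ and $\ell(x)=f(x)$. By the lemma, there are two possibilities at $x\in\Omega^\circ$. Either $f$ equals a monomial near $x$, or $f$ is supported at $x$ by two monomials of different slopes and $x\in C(f)$. Locally, $C(f)$ is a finite graph with straight edges. It has no isolated points, since a locally constant gradient on a punctured disk is constant.

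Fix a finite set $P\subset\Omega^\circ$. Let $\V$ be the set of $\Omega$-tropical series whose curves contain $P$, and let $f_{\Omega,P}$ be the pointwise infimum of $\V$.

\begin{lemma}\label{lem_least}
The set $\V$ is non-empty, and $f_{\Omega,P}\in\V$.
\end{lemma}
\begin{proof}
For $v\in\RR^2$ and $x\in\Omega$ put $\lambda_v(x)=\sup_{y\in\Omega}v\cdot(x-y)\in[0,\infty]$, and let $\rho=\inf\{\lambda_v:v\in\ZZ^2\setminus\{0\}\}$. Take $x\in\partial\Omega$ and an inner normal $n$ at $x$, so that $\lambda_n(x)=0$. If $n$ has rational direction, then $\rho(x)=0$. Otherwise, by admissibility, $\lambda_w(x)<\infty$ for some $w$ not parallel to $n$. Kronecker's theorem gives integer vectors $v=tn+sw$ with $t,s>0$ and $s$ arbitrarily small. Since $\lambda_v(x)\le s\lambda_w(x)$, again $\rho(x)=0$. Thus $\rho$ is an $\Omega$-tropical series. The series $\min(\rho,\rho(p))$ is supported at $p$ by a constant and by a non-constant monomial, so $\sum_{p\in P}\min(\rho,\rho(p))\in\V$.

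It follows that $f=f_{\Omega,P}$ is an $\Omega$-tropical series. Suppose that $f$ equals a monomial $\ell$ on $B_r(p)\subset\Omega$ for some $p\in P$. Choose $g\in\V$ with $g(p)<f(p)+r$, and a monomial $m$ supporting $g$ at $p$ whose slope differs from that of $\ell$. Then $m-\ell$ is a non-constant monomial which is non-negative on $B_r(p)$. Hence $(m-\ell)(p)\ge r$, contrary to the choice of $g$.
\end{proof}

\subsection{Main theorem}
From now on $f=f_{\Omega,P}$, and $F=\lfloor f/h\rfloor$ is regarded as a function on $\Omega_h$. The mesh $h$ tends to $0$ through any given set of positive numbers, and is always assumed small.

\begin{definition}
Vertices $p^h\in\Omega_h$ are {\it roundings} of $p\in P$ if $p^h\to p$ as $h\to0$. They are {\it proper} if $\Delta F(p^h)<0$.
\end{definition}

In \cite{KS} a rounding must also lie within distance $h$ of $p$; we do not need this. Proper roundings exist by Proposition~\ref{prop_round}. Choose them, and put
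$$\phi_h=\state3+\sum_{p\in P}\delta_{p^h}.$$
By Proposition~\ref{prop_upper}, this state has a well-defined toppling function $H_h$.

\begin{theorem}[Kalinin and Shkolnikov \cite{KS}]\label{th_main}
As $h\to0$, the following hold.
\begin{enumerate}
\item[(a)] The functions $hH_h$ converge to $f_{\Omega,P}$ uniformly on compact subsets of $\Omega^\circ$.
\item[(b)] The sets $D(\phi_h^\circ)$ converge to $C(f_{\Omega,P})$ in the Hausdorff sense on compact subsets of $\Omega^\circ$. That is, for every compact $K\subset\Omega^\circ$, every $\e>0$ and all small $h$, each point of $D(\phi_h^\circ)\cap K$ is within $\e$ of $C(f_{\Omega,P})$, and each point of $C(f_{\Omega,P})\cap K$ is within $\e$ of $D(\phi_h^\circ)$.
\end{enumerate}
\end{theorem}

\section{An informal overview}

\subsection{The simplest case: one dimension}
The initial state has at least three grains everywhere, and the final state has at most three away from the sinks. So the toppling function is superharmonic, and strictly so where grains were added. In dimension one this already says that it is concave, with integer slopes and with corners at the added grains.

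\subsection{The strategy in the plane}
A superharmonic function of two variables need not be concave, but integrality makes up for this. If $H$ is integer-valued and superharmonic, then near any vertex it is either constant or falls by at least one per step along some path. The same is true of $H$ minus any linear function of integer slope $v$.

Suppose now that the limit of $hH_h$ is touched from below by a smooth function with gradient $\xi$, and round $\xi$ to an integer vector $v$. After we subtract slope $v$, the limit falls at a rate of about $1/2$ at most. This leaves no room for a descending path, so $H_h$ is exactly affine nearby, and $\xi=v$. On the other hand, a function that is not concave can be touched from below with uncountably many different gradients. So the limit is concave, its slopes are integral, and it has corners at $P$.

\section{Proper roundings and the upper bound}

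This section follows \cite[Section~4]{KS}. Call a monomial $\ell$ {\it tight} at $z\in\Omega_h$ if $\ell\ge f$ on $\Omega$ and $\lfloor\ell(z)/h\rfloor=F(z)$. Every monomial supporting $f$ at $z$ is tight at $z$.

\begin{lemma}\label{lem_tight}
If $z$ is not a sink, then $\Delta F(z)\le0$. If $\Delta F(z)=0$, then all monomials tight at $z$ have the same slope and are tight at the neighbors of $z$.
\end{lemma}
\begin{proof}
Let $\ell$ be tight at $z$. On $h\ZZ^2$ the function $\lfloor\ell/h\rfloor$ differs from $\ell/h$ by a constant, so it is harmonic. Therefore
$$-\Delta F(z)=\sum_{z'\sim z}\big(\lfloor\ell(z')/h\rfloor-F(z')\big),$$
and each term is non-negative. If all the terms vanish, then $\ell$ is tight at the neighbors, and the values of $F$ determine its slope.
\end{proof}

\begin{proposition}\label{prop_round}
Every closed $h\times h$ lattice square containing $p\in P$ has a vertex at which $\Delta F<0$. If $p\in h\ZZ^2$, then $\Delta F(p)<0$.
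\end{proposition}
\begin{proof}
Suppose that $\Delta F=0$ at all four vertices. By Lemma~\ref{lem_tight}, some monomial $\ell$ is tight at all of them. Since $p\in C(f)$, a monomial $m$ of a different slope supports $f$ at $p$. From $m(p)\le\ell(p)$ we get $m\le\ell$ at some vertex of the square. Both monomials are tight at that vertex, contrary to Lemma~\ref{lem_tight}. If $p\in h\ZZ^2$, two monomials of different slopes are tight at $p$ itself.
\end{proof}

\begin{proposition}\label{prop_upper}
In any relaxation of $\phi_h$ each vertex topples finitely often. The toppling function $H_h$ does not depend on the relaxation, and $0\le H_h\le F$.
\end{proposition}
\begin{proof}
This is the least action principle \cite{FLP}. Let $G\colon\Omega_h\to\ZZ_{\ge0}$ satisfy $\phi_h+\Delta G\le3$ at all non-sinks. The function $F$ qualifies, by Lemma~\ref{lem_tight} and because the $p^h$ are proper and distinct. Let $N$ count the topplings made up to some moment, and suppose that $N\le G$. A non-sink $z$ with $N(z)=G(z)$ then holds
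$$\phi_h(z)+\Delta N(z)\le\phi_h(z)+\Delta G(z)\le3$$
grains, so it cannot topple next. By induction, $N\le G$ at all times. Taking $G=F$ gives finiteness and the bound. Taking for $G$ the toppling function of another relaxation gives uniqueness.
\end{proof}

Put $u_h=hH_h$. By Proposition~\ref{prop_upper} and \eqref{eq_final}, this function takes values in $h\ZZ$ and satisfies
\begin{equation}\label{eq_three}
0\le u_h\le f,\qquad \Delta u_h\le0\ \text{ at non-sinks},\qquad \Delta u_h(p^h)<0\ \text{ for }p\in P.
\end{equation}
Apart from \eqref{eq_final}, this is all that we use about sandpiles.

\section{Integer-valued superharmonic functions}

\begin{lemma}[Rigidity]\label{lem_rigid}
Let $z\in h\ZZ^2$ and $r,s>0$. Let $w$ be superharmonic on $B_{r+s}(z)$, and suppose that any two of its values differ by a multiple of $h$. If $w\ge w(z)-s$ on $B_{r+s}(z)$, then $w$ is constant on $B_r(z)$.
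\end{lemma}
\begin{proof}
By superharmonicity, if a vertex of $B_{r+s}(z)$ has a neighbor with a different value, then it has a neighbor whose value is smaller by at least $h$.

Suppose that $w$ is not constant on $B_r(z)$. Take a vertex nearest to $z$ at which $w\ne w(z)$, and let $z_0$ be a neighbor of it that is closer to $z$. Then $w(z_0)=w(z)$ and $|z_0-z|\le r-h$. The observation above gives $z_1\sim z_0$ with $w(z_1)\le w(z_0)-h$. It applies again at $z_1$, because $w(z_0)\ne w(z_1)$, and so on. We obtain a path $z_0,\dots,z_k$ with $k=\lfloor s/h\rfloor+1$. The path stays in $B_{r+s}(z)$, and $w(z_k)\le w(z)-kh<w(z)-s$, a contradiction.
\end{proof}

On $h\ZZ^2$ a monomial $\ell$ is harmonic and its values differ by multiples of $h$. So the lemma can be applied to $u_h-\ell$, and also to $\ell-u_h$ wherever $u_h$ is harmonic.

The following proposition takes the place of the lower estimate of \cite{KS}. It is deduced from Lemma~\ref{lem_rigid} in Section~\ref{sec_lower}.

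\begin{proposition}[Lower estimate]\label{prop_lower}
Let $U\subset\RR^2$ be open and convex. Let $u_h\colon U\cap h\ZZ^2\to h\ZZ$ be any functions that are superharmonic at each vertex whose neighbors lie in $U$. Suppose that the {\it lower limit}
$$g(x)=\sup_{\delta>0}\ \inf\{u_h(z):h<\delta,\ |z-x|<\delta\}$$
is finite for all $x\in U$. Then:
\begin{enumerate}
\item[(i)] $g$ is an infimum of monomials;
\item[(ii)] if $p^h\to p\in U$ and $\Delta u_h(p^h)<0$ for all small $h$, then $g$ is not differentiable at $p$.
\end{enumerate}
\end{proposition}

Three properties of the lower limit follow directly from its definition. It is lower semicontinuous. For each $x$ there are $h_n\to0$ and vertices $z_n\to x$ with $u_{h_n}(z_n)\to g(x)$. Finally, if $K\subset U$ is compact and $\psi$ is continuous, then
\begin{equation}\label{eq_uniform}
g>\psi\text{ on }K\quad\Longrightarrow\quad u_h>\psi\text{ on }K\text{ for all small }h.
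\end{equation}
Indeed, otherwise we would have $g\le\psi$ at a limit point of the offending vertices.

\section{Proof of the main theorem}\label{sec_proof}

\begin{proof}[Proof of Theorem~\ref{th_main}(a)]
Let $g$ be the lower limit of $u_h=hH_h$ on $\Omega^\circ$. By \eqref{eq_three}, we have $0\le g\le f$, and Proposition~\ref{prop_lower} applies. Let $\hat g\colon\Omega\to\RR$ be the infimum of all monomials that are at least $g$ on $\Omega^\circ$. These monomials are non-negative on $\Omega$ and include those defining $f$. So $0\le\hat g\le f$, and $\hat g$ is an $\Omega$-tropical series.

By (i), $\hat g=g$ on $\Omega^\circ$, and by (ii), $P\subset C(\hat g)$. Hence $\hat g\in\V$, and so $g\ge f$. Now \eqref{eq_uniform} gives $f-\e<u_h\le f$ on any compact subset of $\Omega^\circ$, for all small $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}(b)]
Let $x\in\Omega^\circ$, let $\ell$ be a monomial supporting $f$ at $x$, and let $z$ be a vertex of $h\ZZ^2$ nearest to $x$.

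First let $x\notin C(f)$. Choose $r$ so that $f=\ell$ on $B_{4r}(x)\subset\Omega^\circ$. By (a), $u_h-\ell\to0$ uniformly on this ball. For small $h$, Lemma~\ref{lem_rigid} with $s=r$ shows that $u_h-\ell$ is constant on $B_{2r}(z)$. Hence $\Delta H_h=0$ on $B_r(x)$. This ball then contains no $p^h$, by \eqref{eq_three}, and so $\phi_h^\circ=3$ on it. The points of $K$ at distance at least $\e$ from $C(f)$ form a compact set, which is covered by finitely many such balls. This proves the first half of (b).

Now let $x\in C(f)\setminus P$, and take any $r$ with $B_{3r}(x)\subset\Omega^\circ\setminus P$. Suppose that $D(\phi_h^\circ)$ misses $B_{3r}(x)$ along a sequence $h\to0$. By \eqref{eq_final}, $\ell-u_h$ is eventually harmonic on this ball. By (a), it converges uniformly there to $\ell-f$, which is non-negative and vanishes at $x$. So Lemma~\ref{lem_rigid} with $s=r$ shows that $\ell-u_h$ is eventually constant on $B_r(z)$. In the limit $f=\ell$ near $x$, a contradiction.

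Thus every neighborhood of a point of $C(f)\setminus P$ meets $D(\phi_h^\circ)$ for all small $h$. Since $C(f)$ has no isolated points, the compact set $C(f)\cap K$ is covered by finitely many balls of radius $\e/2$ centered at such points. This proves the second half.
\end{proof}

\section{Proof of the lower estimate}\label{sec_lower}

We work under the hypotheses of Proposition~\ref{prop_lower}.

\begin{lemma}\label{lem_touch}
Suppose that $x\in U$ and $\xi\in\RR^2$ satisfy
\begin{equation}\label{eq_sub}
g(y)\ge g(x)+\xi\cdot(y-x)-o(|y-x|)\quad\text{as }y\to x.
\end{equation}
Then $\xi\in\ZZ^2$, and along some sequence $h_n\to0$ the functions $u_{h_n}$ are harmonic on a fixed neighborhood of $x$.
\end{lemma}
\begin{proof}
Round each coordinate of $\xi$ to a nearest integer, obtaining $v\in\ZZ^2$, and put $\ell(y)=g(x)+v\cdot(y-x)$. By \eqref{eq_sub},
$$g(y)-\ell(y)\ge-\tfrac12|y-x|-o(|y-x|).$$
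So we can fix $r>0$ with $B_{8r}(x)\subset U$ and $g-\ell>-5r$ on $B_{8r}(x)$. By \eqref{eq_uniform}, also $u_h-\ell>-5r$ on $B_{8r}(x)$ for all small $h$.

Choose $h_n\to0$ and $z_n\to x$ with $u_{h_n}(z_n)\to g(x)$, and put $w_n=u_{h_n}-\ell$. Then $w_n(z_n)\to0$, so for large $n$
$$w_n\ge w_n(z_n)-6r\quad\text{on }B_{7r}(z_n).$$
By Lemma~\ref{lem_rigid} with $s=6r$, the function $w_n$ is constant on $B_r(z_n)$. Hence $u_{h_n}$ is harmonic on $B_{r/2}(x)$ for large $n$. The constant tends to $0$, so $g\le\ell$ on $B_{r/2}(x)$. Together with \eqref{eq_sub}, this gives $(\xi-v)\cdot(y-x)\le o(|y-x|)$, that is, $\xi=v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_lower}]
We first show that $g$ is concave. If it is not, there are $a,b\in U$, a point $c$ strictly between them, and an affine function $q$ such that
$$q(a)<g(a),\qquad q(b)<g(b),\qquad q(c)>g(c).$$
These conditions survive a small change of $q$. So we may assume that $q(b)-q(a)$ is not in the countable set $\{v\cdot(b-a):v\in\ZZ^2\}$.

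Take a closed rectangle $Q\subset U$ having $a$ and $b$ as the midpoints of two opposite sides. By lower semicontinuity, we can make $Q$ so thin that $g>q$ on these two sides. Let $\sigma$ be the squared Euclidean distance to the line through $a$ and $b$, and put $\psi=q-M\sigma$. Since $g$ is bounded below on $Q$, for large $M>0$ the function $g-\psi$ is positive on all of $\partial Q$. It is negative at $c$ and lower semicontinuous, so it attains its minimum over $Q$ at an interior point $x$.

Then \eqref{eq_sub} holds with $\xi=\nabla\psi(x)$, and Lemma~\ref{lem_touch} gives $\xi\in\ZZ^2$. But $\sigma$ is constant in the direction $b-a$, so $\xi\cdot(b-a)=q(b)-q(a)$. This contradicts the choice of $q$. Thus $g$ is concave.

At every point where $g$ is differentiable, \eqref{eq_sub} holds with $\xi=\nabla g$. By Lemma~\ref{lem_touch}, the tangent affine function at such a point is a monomial, and by concavity it is at least $g$ on $U$. The infimum of these monomials agrees with $g$ on a dense set. Both functions are finite and concave, hence continuous, so they agree on $U$. This proves (i).

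If $g$ were differentiable at the point $p$ in (ii), Lemma~\ref{lem_touch} would give $\Delta u_{h_n}(p^{h_n})=0$ for large $n$. This proves (ii), and completes the proof of Theorem~\ref{th_main}.
\end{proof}

\section{The multiplicities of the edges}

Let an edge $e$ of $C(f)$ separate regions on which $f$ has slopes $v$ and $v'$, and let $l_e$ be a primitive integer vector along $e$. The integer vector $v-v'$ is orthogonal to $e$. So $\|v-v'\|=m_e\|l_e\|$ for a positive integer $m_e$, the {\it multiplicity} of $e$. As in \cite[Section~10]{KS}, the missing sand recovers these numbers.

\begin{theorem}
For every smooth function $\Phi$ with compact support in $\Omega^\circ$,
$$\lim_{h\to0}\ h\sum_{z\in\Omega_h}\big(3-\phi_h^\circ(z)\big)\Phi(z)=\sum_e m_e\|l_e\|\int_e\Phi\,ds.$$
\end{theorem}
\begin{proof}
By \eqref{eq_final} and summation by parts, the expression under the limit equals $-\sum_z u_h(z)\,\Delta\Phi(z)+O(h)$. We have $\Delta\Phi=h^2(\partial_1^2+\partial_2^2)\Phi+O(h^4)$, so by Theorem~\ref{th_main}(a) it tends to $-\int f\,(\partial_1^2+\partial_2^2)\Phi$. Apply Green's formula on each region where $f$ is affine. The terms containing the normal derivative of $\Phi$ cancel, because $f$ is continuous. What remains on an edge $e$ is $\|v-v'\|\int_e\Phi\,ds$.
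\end{proof}

\section{Discussion}

\subsection{Other roundings}
For arbitrary roundings, let $P^h=\{p^h:p\in P\}$. The last assertion of Proposition~\ref{prop_round}, applied to $P^h$, and the proof of Proposition~\ref{prop_upper} give $u_h\le f_{\Omega,P^h}$. Section~\ref{sec_proof} needs the bound $u_h\le f$ only up to an error that tends to zero locally uniformly. So Theorem~\ref{th_main} holds whenever $f_{\Omega,P^h}\to f_{\Omega,P}$ locally uniformly.

This covers the two special cases singled out in \cite{KS}. The first is $P\subset\ZZ^2$, $h^{-1}\in\ZZ$ and $p^h=p$. The second is a single point with any rounding, because $f_{\Omega,\{p\}}=\min(\rho,\rho(p))$. To see this equality, note that a non-constant monomial lying above a member of $\V$ is at least $\rho$. One such monomial supports that member at $p$, so any constant lying above it is at least $\rho(p)$.

\subsection{Higher dimensions}
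The extension to higher dimensions is proposed in \cite{KS}, with solitons and tropical dynamics prepared in \cite{Khigher,shrinking}. The proofs of Lemma~\ref{lem_rigid} and Proposition~\ref{prop_lower} apply in $\RR^d$, with a cylinder in place of the rectangle $Q$.

The rest of the proof of Theorem~\ref{th_main} also carries over to compact convex bodies $\Omega\subset\RR^d$, $d\ge2$. The background is now $2d-1$, and the limit is a tropical hypersurface. The only step to change is the vanishing of $\rho$ on $\partial\Omega$. Dirichlet's approximation theorem gives non-zero integer vectors $v=tn+w$ with $t\ge0$ and $w$ arbitrarily short, and then $\lambda_v(x)\le\|w\|\operatorname{diam}\Omega$.

\subsection{The integer Dirichlet problem}
Let $U\subset\RR^d$ be bounded, open and convex, and let $\varphi$ be continuous near $\partial U$. Let $u_h$ be the least $h\ZZ$-valued function that is superharmonic on $U\cap h\ZZ^d$ and is at least $\varphi$ at the adjacent outer vertices. Let $\hat\varphi$ be the infimum of the monomials that are at least $\varphi$ on $\partial U$. Petrosyan \cite[Conjecture~A]{Pet} conjectures that $u_h\to\hat\varphi$ locally uniformly in $U$, and proves this for $d=2$. Proposition~\ref{prop_lower} gives it for all $d$, as follows.

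If a monomial $\ell$ is at least $\varphi$ on $\partial U$, then $h\lceil(\ell+\e)/h\rceil$ is a competitor for small $h$. This gives the upper bound. For the lower bound, fix $y\in\partial U$ with inner unit normal $n$. Put $t(x)=n\cdot(x-y)$ and $L=\operatorname{diam}U$, and consider
$$\beta(x)=\varphi(y)-\e-M\big(\|x-y\|^2+d\,t(x)(L-t(x))\big).$$
This quadratic polynomial is harmonic on every lattice $h\ZZ^d$, and for large $M$ it is less than $\varphi$ near $\partial U$. By the discrete maximum principle, the lower limit $g$ of $u_h$ is at least $\beta$. As $y$ and $\e$ are arbitrary, every monomial lying above $g$ is at least $\varphi$ on $\partial U$. Proposition~\ref{prop_lower}(i) now gives $g\ge\hat\varphi$, and \eqref{eq_uniform} finishes the proof.

\end{document}
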